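\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\ord}{ord}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{NotationDiscussion}[Theorem]{Notation and Discussion}
\numberwithin{equation}{section}

\begin{document}

\title[{\L}ojasiewicz exponents in fixed dimension]{\bf The set of {\L}ojasiewicz exponents in fixed dimension}
\author{Claude}
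\date{Autonomous unpublished manuscript}

\thanks{MSC 2020 {\em Mathematics Subject Classification}.
Primary 32S05. Secondary 13A30, 13B22, 14B05, 11J13, 20M14.}

\begin{abstract}
The {\L}ojasiewicz exponent of a finite holomorphic map germ $(\bC^n,0)\to(\bC^n,0)$ is a rational number. P{\l}oski proved that a non-integral exponent $N+b/a$, written in lowest terms with $0<b<a$, satisfies $a<N^{n-1}$, and that this condition is sufficient when $n=2$. We study the set of exponents for arbitrary $n$. We show that the largest denominator that occurs is exactly $(N-1)N^{n-2}$, for all $n\geq 2$ and $N\geq 3$. Conversely, for large $N$, every fraction with $a\leq(1-\varepsilon)N^{n-1}$ occurs. Hence the number of exponents between $N$ and $N+1$ is asymptotic to $3\pi^{-2}N^{2n-2}$. We also show that every fraction with $a\leq c_nN^{n-1}$ is the gradient exponent of an isolated hypersurface singularity in $n$ variables. The proofs use Rees valuations, monomial curves, and a one-sided form of Kronecker's approximation theorem.
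\end{abstract}

\maketitle

\section{Introduction}\label{SectionIntro}

Let $R=\bC\{z_1,\ldots,z_n\}$ be the ring of convergent power series, with maximal ideal $\m$, and let $I=(f_1,\ldots,f_s)$ be an $\m$-primary ideal. The \emph{{\L}ojasiewicz exponent} $\cL(I)$ is the least $\theta$ for which an inequality $\max_i|f_i(z)|\geq c\,|z|^{\theta}$, with $c>0$, holds near the origin. Lejeune-Jalabert and Teissier \cite{LT} expressed it through the normalized blowup of $I$:
\begin{equation}\label{EqRees}
\cL(I)=\max_v\ \frac{v(I)}{v(\m)},
\end{equation}
where $v$ runs over the Rees valuations of $I$. In particular, $\cL(I)$ is rational. When $I$ is the Jacobian ideal $J(f)$ of a function with an isolated critical point, the exponent determines how many terms of the Taylor series are needed to fix the topological type of $f$ \cite{TePolar}; see \cite{TeSurvey} for a survey.

Which rational numbers occur in a given dimension? Set
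\[
L_n=\{\cL(I) : I\subset R \text{ is $\m$-primary}\},\qquad
G_n=\{\cL(J(f)) : J(f) \text{ is $\m$-primary}\}\subset L_n .
\]
Every $\m$-primary ideal has a reduction with $n$ generators, so $L_n$ is also the set of exponents of finite map germs $(\bC^n,0)\to(\bC^n,0)$. Both sets contain all positive integers, and the problem concerns the numbers
\[
N+\frac{b}{a},\qquad 0<b<a,\quad \gcd(a,b)=1 .
\]
P{\l}oski \cite{Pl} proved that such a number lies in $L_n$ only if $a<N^{n-1}$. For $n=2$ he proved the converse, so that
\[
L_2=\left\{1,\ 2,\ 3,\ 3\tfrac12,\ 4,\ 4\tfrac13,\ 4\tfrac12,\ 4\tfrac23,\ 5,\ \ldots\right\}.
\]
The set $G_2$ was studied by Garc\'ia Barroso, Krasi\'nski, and P{\l}oski \cite{GP,GKP,GKP2}. It contains all fractions with $a+b\leq N$, and it is strictly smaller than $L_2$. Their work rests on the structure theory of plane curve singularities. For $n\geq3$, to our knowledge, neither the optimal bound on $a$ nor the order of growth of $L_n$ or $G_n$ has been determined. This paper answers these questions.

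\subsection*{Main results}
Our first result (Theorem~\ref{ThmBound}) gives the optimal bound. If $n\geq 2$ and $N+b/a\in L_n$, then $N\geq3$ and
\[
a\;\leq\;(N-1)\,N^{n-2}.
\]
Moreover, equality occurs for every $n\geq2$ and every $N\geq3$. As in \cite{Pl}, the proof begins by truncating the generators of $I$, so that a Rees valuation attaining the maximum in \eqref{EqRees} is detected by an algebraic curve of degree at most $N^{n-1}$. The new step compares this curve with its tangent line. The comparison yields a polynomial of degree less than $N$ that has unusually high contact with the curve.

Our main result (Theorem~\ref{ThmRealization}) says that, asymptotically, there is no other restriction. For fixed $n\geq 2$ and $\varepsilon>0$, and for all large $N$,
\[
a\leq(1-\varepsilon)\,N^{n-1}\quad\Longrightarrow\quad N+\frac ba\in L_n\ \text{ for every } 0<b<a .
\]
Thus, among the fractions allowed by P{\l}oski's inequality, the proportion that occur tends to one, and (Corollary~\ref{CorCount})
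\[
\#\big(L_n\cap[N,N+1)\big)\;\sim\;\frac{3}{\pi^2}\,N^{2n-2}\qquad(N\to\infty).
\]
The realizing ideals are generated by $n-1$ binomials and two monomials.

\subsection*{Monomial curves and one-sided approximation}
To realize $N+b/a$, we look for a monomial curve of multiplicity $a$ that satisfies enough equations of degree at most $N$, and whose semigroup contains $Na+b$. When $a$ is close to $N^{n-1}$, B\'ezout's theorem leaves little room, and the curve has to be adapted to $a$ and $b$ simultaneously. We construct its semigroup one generator at a time (Proposition~\ref{PropDigits}). Each step requires a multiplier modulo a prime that makes several given residues small and \emph{positive}. This is supplied by Lemma~\ref{LemKronecker}.

\subsection*{Gradient exponents}
Jacobian ideals are much more special than arbitrary ideals. Nevertheless, a positive proportion of all exponents come from them. We prove (Theorem~\ref{ThmGradient}) that for each $n\geq 2$ there is $c_n>0$ such that
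\[
a\leq c_nN^{n-1}\quad\Longrightarrow\quad N+\frac ba\in G_n\ \text{ for every } 0<b<a .
\]
Consequently, the number of gradient exponents in $[N,N+1)$ has exact order $N^{2n-2}$.

\subsection*{What is not determined}
For $n\geq3$, our description of $L_n$ is asymptotic and does not amount to a complete list. We do not decide in general which fractions occur when $N$ is small, or when $a$ lies between $(1-\varepsilon)N^{n-1}$ and the optimal bound. For $G_n$ we obtain the order of growth, but not an asymptotic constant.

\subsection*{Organization of the paper}
Section~\ref{SectionRees} passes from Rees valuations to algebraic curves of bounded degree. Section~\ref{SectionBound} proves the optimal bound. Section~\ref{SectionMonomial} computes the exponents of a class of ideals attached to monomial curves, and Section~\ref{SectionRealization} supplies the arithmetic needed to deduce the realization theorem. Section~\ref{SectionGradient} treats gradient exponents.

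\section{Rees valuations and curves of bounded degree}\label{SectionRees}

This section collects the general facts that we need. The outcome is that an exponent smaller than $N+1$ can be read off from one branch of an algebraic curve of degree at most $N^{n-1}$. The ideas here are due to Teissier \cite{TePolar} and P{\l}oski \cite{Pl}; we include the proofs in the form required later.

\begin{NotationDiscussion}\label{NotArcs}
An \emph{arc} is a nonzero holomorphic germ $\gamma\colon(\bC,0)\to(\bC^n,0)$. For $f\in R$ we write $\ord_\gamma f$ for the order of $f\circ\gamma$, which may be infinite. The order of an ideal is the least order of its elements. We put
\[
\nu_\gamma(f)=\frac{\ord_\gamma f}{\ord_\gamma\m},\qquad
\nu_\gamma(I)=\frac{\ord_\gamma I}{\ord_\gamma\m}.
\]
Thus $\nu_\gamma(z_i)\geq1$ for all $i$, with equality for at least one $i$. Besides \eqref{EqRees}, we use the following result of \cite{LT}: for every $\m$-primary ideal $I$,
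\begin{equation}\label{EqArcs}
\cL(I)=\sup_\gamma\ \nu_\gamma(I).
\end{equation}
A proper ideal for which this supremum is finite is automatically $\m$-primary, because its zero set contains no arc. Throughout, $\bN$ contains $0$.
\end{NotationDiscussion}

\begin{Lemma}\label{LemBasic}
Let $I=(f_1,\ldots,f_s)\subset R$ be an $\m$-primary ideal.
\begin{enumerate}[$(a)$]
\item Assume that $\cL(I)<N+1$, and let $g_i$ be the sum of the terms of $f_i$ of degree at most $N$. Then $(g_1,\ldots,g_s)$ is $\m$-primary and has the same exponent as $I$.
\item The ideal $(I,z_{n+1})\subset\bC\{z_1,\ldots,z_{n+1}\}$ has the same exponent as $I$. In particular, $L_n\subset L_{n+1}$ and $G_n\subset G_{n+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every arc we have $\nu_\gamma(f_i-g_i)\geq N+1>\nu_\gamma(I)$. Hence $\min_i\nu_\gamma(g_i)=\nu_\gamma(I)$, which proves (a).

For (b), arcs in the hyperplane $z_{n+1}=0$ show that the exponent does not decrease. On the other hand, since $\cL(I)\geq1$, every arc in $\bC^{n+1}$ satisfies
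\[
\min\{\ord_\gamma I,\ \ord_\gamma z_{n+1}\}\leq\cL(I)\cdot\min\{\ord_\gamma\m,\ \ord_\gamma z_{n+1}\}.
\]
The inclusion $G_n\subset G_{n+1}$ follows by passing from $f$ to $f+z_{n+1}^2$.
\end{proof}

\begin{Proposition}\label{PropCurve}
Let $n\geq2$, and let $I\subset R$ be an $\m$-primary ideal generated by polynomials $g_1,\ldots,g_s$ of degree at most $N$. There are an irreducible algebraic curve $C\subset\bC^n$ with $\deg C\leq N^{n-1}$ and a primitive parametrization $\gamma$ of a branch of $C$ at the origin such that $\nu_\gamma(I)=\cL(I)$.
\end{Proposition}

\begin{proof}
Let $U$ be a Zariski open neighborhood of $0$ in which the $g_i$ have no other common zero. Let $\pi\colon X\to U$ be the normalized blowup of $(g_1,\ldots,g_s)$, and let $\varphi\colon X\to\bP^{s-1}$ be the morphism defined by these generators. The fiber $E=\pi^{-1}(0)$ is the support of a Cartier divisor, and $\varphi$ is finite on $E$. The Rees valuations of $I$ are the orders of vanishing along the components of $E$.

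Choose a component $E_0$ whose valuation $v$ attains the maximum in \eqref{EqRees}. There is a dense open subset $E_0^\circ\subset E_0$ near each point of which
\[
I\mathcal O_X=\big(t^{v(I)}\big)\qquad\text{and}\qquad\m\mathcal O_X=\big(t^{v(\m)}\big),
\]
where $t$ is a local equation of $E_0$. Since $\varphi(E)$ and $\varphi(E_0)$ are projective of dimension $n-1$, a general linear subspace $\Lambda\subset\bP^{s-1}$ of codimension $n-1$ meets $\varphi(E)$ in a finite set, meets $\varphi(E_0)$, and avoids $\varphi(E_0\setminus E_0^\circ)$.

Take a point $\xi\in\varphi^{-1}(\Lambda)\cap E_0^\circ$ and an irreducible component $Z$ of $\varphi^{-1}(\Lambda)$ through $\xi$. Then $\dim Z\geq1$ and $Z\cap E$ is finite, so $Z$ is a curve not contained in $E$. Let $C$ be the closure of $\pi(Z)$. As $\pi$ is an isomorphism over $U\setminus\{0\}$, the curve $C$ is an irreducible component of the zero set of $n-1$ linear combinations of the $g_i$. B\'ezout's inequality \cite[Example 12.3.1]{Fu} gives $\deg C\leq N^{n-1}$. Finally, $Z\to C$ is birational, so a branch of $Z$ at $\xi$ yields a primitive parametrization $\gamma$ of a branch of $C$. By the choice of $E_0^\circ$, it satisfies $\nu_\gamma(I)=v(I)/v(\m)$.
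\end{proof}

\section{The optimal bound on the denominator}\label{SectionBound}

We now determine the largest denominator of an exponent with given integer part. The extremal examples are weighted homogeneous, and we compute their exponents with the following standard observation.

\begin{Lemma}\label{LemWeighted}
Give the variables $z_i$ positive integer weights $w_i$, the smallest of which is $q$. Let $f_1,\ldots,f_n$ be weighted homogeneous polynomials of weights at most $p$ whose only common zero is the origin. If every $f_k$ has order at least $p$ along the arc $(t^{w_1},\ldots,t^{w_n})$, then $\cL(f_1,\ldots,f_n)=p/q$.
\end{Lemma}

\begin{proof}
The given arc shows that the exponent is at least $p/q$. For an arbitrary arc $\gamma$, set $\rho=\min_i(\ord_\gamma z_i)/w_i$. Let $\zeta_i$ be the leading coefficient of $z_i\circ\gamma$ if the minimum is attained at $i$, and let $\zeta_i=0$ otherwise. Since $\zeta\neq0$, we have $f_k(\zeta)\neq0$ for some $k$. Then $\ord_\gamma f_k$ equals $\rho$ times the weight of $f_k$, and so it is at most $\rho p$. As $\ord_\gamma\m\geq\rho q$, we obtain $\nu_\gamma(f_k)\leq p/q$.
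\end{proof}

\begin{Theorem}\label{ThmBound}
Let $n\geq2$. If $N+b/a\in L_n$, where $0<b<a$ and $\gcd(a,b)=1$, then $N\geq3$ and
\[
a\leq(N-1)\,N^{n-2}.
\]
For every $N\geq3$, some element of $L_n\cap(N,N+1)$ has denominator exactly $(N-1)N^{n-2}$.
\end{Theorem}

\begin{proof}
Let $\cL(I)=N+b/a$. By Lemma~\ref{LemBasic}(a), we may assume that $I$ is generated by polynomials of degree at most $N$. Take $C$ and $\gamma$ as in Proposition~\ref{PropCurve}, and set $q=\ord_\gamma\m$ and $p=\ord_\gamma I$. Then $p/q=N+b/a$, so $a$ divides $q$ and $p>Nq$.

Choose linear coordinates $x,y_1,\ldots,y_{n-1}$ in which the $x$-axis is tangent to $\gamma$. This means that $\ord_\gamma x=q$ and $\ord_\gamma y_i>q$ for all $i$. Applying \eqref{EqArcs} to the $x$-axis, we find a generator $g$ of $I$ whose restriction to this axis has order $j\leq N$. Write
\[
g=g'+g'',
\]
where $g'$ is the sum of the terms of degree less than $j$. The monomial $x^j$ appears in $g''$. Every other monomial of $g''$ has degree greater than $j$, or has degree $j$ and involves some $y_i$. Therefore $\ord_\gamma g''=jq$. Since $\ord_\gamma g\geq p>jq$, it follows that
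\[
\ord_\gamma g'=jq .
\]
In particular, $g'$ is a nonconstant polynomial of degree at most $j-1$ that does not vanish on $C$. B\'ezout's theorem gives $jq\leq(j-1)\deg C$, and hence
\[
a\leq q\leq\Big(1-\frac1j\Big)\deg C\leq\Big(1-\frac1N\Big)N^{n-1}.
\]

Suppose now that $N\leq2$, and that $n$ is the least dimension in which a non-integral exponent below $3$ occurs. We have $n\geq 2$, because $L_1$ consists of integers. The argument above gives $j=2$, so $g$ has a nonzero linear part. After a change of coordinates we may assume that $g=z_n$. By Lemma~\ref{LemBasic}(b), the same exponent occurs in dimension $n-1$, a contradiction.

It remains to prove sharpness. Let $N\geq3$ and $q=(N-1)N^{n-2}$. If $n=2$, Lemma~\ref{LemWeighted} with weights $N-1$ and $N$ shows that $(x^N-y^{N-1},\,x^{N-1}y)$ has exponent $N+1/q$. If $n\geq3$, give $x$ weight $q$ and $y_i$ weight $q+N^{i-1}$, and consider
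\[
f_i=y_i^N-x^{N-1}y_{i+1}\quad(1\leq i\leq n-2),\qquad
f_{n-1}=x^N-y_{n-1}^{N-1},\qquad
f_n=y_1^{N-1}y_{n-1}.
\]
These polynomials are weighted homogeneous of weights $Nq+N^i$, $Nq$, and $Nq+b$, respectively, where $b=N^{n-2}+N-1$. The last weight is the largest.

At a common zero of $f_1,\ldots,f_{n-1}$, either all coordinates vanish or none does, according to whether $x$ vanishes. Hence the origin is the only common zero of $f_1,\ldots,f_n$. The binomials vanish on the monomial arc of Lemma~\ref{LemWeighted}, so the exponent is $N+b/q$. Finally, $b<q$, and $\gcd(b,q)=1$ because $b\equiv-1\pmod N$ and $b\equiv1\pmod{N-1}$.
\end{proof}

\begin{Example}
For $n=N=3$, the map $(y^3-x^2z,\ x^3-z^2,\ y^2z)$ has exponent $3+5/6$. No finite map germ in three variables has an exponent in $(3,4)$ with denominator $7$ or $8$, although both denominators satisfy $a<N^{n-1}$.
\end{Example}

\section{Exponents attached to monomial curves}\label{SectionMonomial}

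In the extremal examples above, the binomials cut out a monomial curve. In general they also vanish on a coordinate axis, and we remove this axis by adding a pure power of a variable. The weight of that power may be too large for Lemma~\ref{LemWeighted} to apply. We therefore analyze the arcs directly, and obtain a purely numerical criterion for membership in $L_n$.

\begin{NotationDiscussion}\label{NotTriangular}
Let $m\geq1$. For $A\in\bN^m$ we write $|A|$ for the sum of the entries and $y^A=y_1^{A_1}\cdots y_m^{A_m}$. We say that $u\in\bZ_{>0}^m$ is \emph{triangular with multipliers} $e_1,\ldots,e_{m-1}\in\bZ_{>0}$ if, for each $i<m$, there is a vector $B_i\in\bN^m$ supported on $\{i+1,\ldots,m\}$ such that
\begin{equation}\label{EqTriangular}
e_iu_i=B_i\cdot u\qquad\text{and}\qquad|B_i|<e_i .
\end{equation}
Descending induction on $i$ gives two consequences. First, $u_i\leq u_m$ for all $i$. Second, every $\xi\in\bR^m$ with $e_i\xi_i=B_i\cdot\xi$ for all $i<m$ is a scalar multiple of $u$.
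\end{NotationDiscussion}

\begin{Proposition}\label{PropMonomial}
Let $N,q,b$ be positive integers with $b<q$, and let $u\in\bZ_{>0}^m$ be triangular with multipliers $e_1,\ldots,e_{m-1}$. Assume that there are $A,C\in\bN^m$ such that
\begin{enumerate}[$(a)$]
\item $A\cdot u=q$, $\ A_m>0$, and $|A|\leq N-1$;
\item $C\cdot u\in\{b,\,b+q\}$ and $|C|\leq N-1$;
\item $e_i(1+1/A_m)\leq N$ for all $i<m$;
\item $Nu_m\geq b$.
\end{enumerate}
Then $N+b/q\in L_{m+1}$.
\end{Proposition}

\begin{proof}
Give $x$ weight $q$ and $y_i$ weight $q+u_i$, and put $p=Nq+b$. The binomials
\[
f_i=y_i^{e_i}-x^{e_i-|B_i|}y^{B_i}\quad(i<m),\qquad f_m=x^{|A|+1}-y^A
\]
are weighted homogeneous. Set $g=x^{N-|C|}y^C$ if $C\cdot u=b$, and $g=x^{N-1-|C|}y^C$ if $C\cdot u=b+q$. In either case $g$ has weight $p$. We claim that
\[
I=(f_1,\ldots,f_m,\ g,\ y_m^N)
\]
has exponent $p/q$.

Along the arc $(t^q,t^{q+u_1},\ldots,t^{q+u_m})$, the binomials vanish and $g$ has order $p$. By (d), the monomial $y_m^N$ has order at least $p$. So $\nu_\gamma(I)=p/q$ for this arc.

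Suppose that some arc $\gamma$ has $\nu_\gamma(I)>p/q$, and write $\nu=\nu_\gamma$. Since $\nu(f_i)>N$, the following holds for each $i$:
\begin{itemize}
\item[$(*)$] if one of the two monomials of $f_i$ has value at most $N$, then both have the same value.
\end{itemize}
We first show that $\nu(x)=1$. Some variable has value $1$, and it is not $y_m$, because $\nu(y_m^N)>N$. If $\nu(y_i)=1$ with $i<m$, then $\nu(y_i^{e_i})=e_i\leq N$. By $(*)$, the other monomial of $f_i$ has value $e_i$ as well. This monomial has degree $e_i$ and is divisible by $x$, so $\nu(x)=1$.

Set $\xi_i=\nu(y_i)-1\in[0,\infty]$. We have $\nu(x^{|A|+1})=|A|+1\leq N$, so $(*)$ gives
\begin{equation}\label{EqNormalization}
\sum_{i\,:\,A_i>0}A_i\xi_i=1 .
\end{equation}
In particular, $\xi_m\leq1/A_m$. Let $i<m$, and assume that $\xi_j\leq1/A_m$ for all $j>i$. By (c),
\[
\nu\big(x^{e_i-|B_i|}y^{B_i}\big)\leq e_i+\frac{|B_i|}{A_m}\leq N .
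\]
Hence $(*)$ yields $e_i\xi_i=B_i\cdot\xi$, and so $\xi_i\leq1/A_m$. By descending induction, all $\xi_i$ are finite and these equations hold for every $i<m$. Therefore $\xi$ is a multiple of $u$, and \eqref{EqNormalization} forces $\xi=u/q$. But then $\nu(g)=p/q$, a contradiction. The claim now follows from \eqref{EqArcs}.
\end{proof}

\begin{Example}\label{ExPlane}
Let $m=1$ and $u_1=1$. For $0<b<a\leq N-1$, the ideal $(x^{a+1}-y^a,\ x^{N-b}y^b,\ y^N)$ has exponent $N+b/a$. Together with Theorem~\ref{ThmBound}, this recovers P{\l}oski's description of $L_2$.
\end{Example}

\begin{Example}
Let $N=10$, $q=50$, and $b=37$. Take $u=(1,7)$, $e_1=7$, $A=(1,7)$, and $C=(2,5)$. Then the ideal $(y^7-x^6z,\ x^9-yz^7,\ x^3y^2z^5,\ z^{10})$ has exponent $10+37/50$.
\end{Example}

\section{One-sided approximation and the realization theorem}\label{SectionRealization}

To apply Proposition~\ref{PropMonomial} with $q$ close to $N^m$, we need representations $q=A\cdot u$ and $b=C\cdot u$ whose lengths are barely larger than $q^{1/m}$. Expansion in a fixed base loses a factor of $m$, since all digits may be large. We show that $u$ can be chosen so that all digits but the last are negligible. Dirichlet's theorem alone would produce small digits of either sign, and the first two lemmas remove this defect.

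We write $\{\theta\}$ for the fractional part of $\theta$ and $\|\theta\|$ for the distance from $\theta$ to the nearest integer.

\begin{Lemma}\label{LemReal}
For $k\geq1$ and $0<\eta<1/2$, there is $\delta\in(0,\eta]$ with the following property. For all real numbers $t_1\geq\cdots\geq t_k>0$, there is $\theta>0$ such that $\theta t_k\leq\eta$ and $\{\theta t_l\}\in[\delta,\eta]$ for every $l$.
\end{Lemma}

\begin{proof}
For $k=1$, take $\delta=\eta$ and $\theta=\eta/t_1$. Let $k\geq2$, and let $\delta'$ and $\theta'$ be given by induction for $\eta/2$ and $t_1,\ldots,t_{k-1}$. Put
\[
Q=\lceil2/\delta'\rceil,\qquad \delta''=\frac{\eta}{2Q^{k-1}},\qquad\tau=\frac{\delta''}{t_k}.
\]
By Dirichlet's simultaneous approximation theorem, there is an integer $1\leq r\leq Q^{k-1}$ with $\|r\tau t_l\|\leq\delta'/2$ for all $l<k$. Let $\theta=\theta'+r\tau$. Then $\{\theta t_l\}\in[\delta'/2,\eta]$ for $l<k$. Moreover, $0<\theta't_k\leq\theta't_{k-1}\leq\eta/2$, so $\theta t_k\in[\delta'',\eta]$. Thus we may take $\delta=\min\{\delta'/2,\delta''\}$.
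\end{proof}

The next proof follows the Fourier-analytic approach to Kronecker's theorem, which goes back to Bohr and Jessen \cite{BJ}.

\begin{Lemma}\label{LemKronecker}
For $k\geq1$ and $0<\eta<1/2$, there is an integer $H$ with the following property. Let $t\in\bZ_{>0}^k$ and $e\in\bZ_{>0}$. Assume that $e$ divides no nonzero integer of the form $h\cdot t$ with $h\in\bZ^k$ and $\max_l|h_l|\leq H$. Then there is $\lambda\in\bZ$ such that $0<\{\lambda t_l/e\}<\eta$ for every $l$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{LemReal}, there are $\delta\in(0,\eta/2]$, depending only on $k$ and $\eta$, and $\theta\in\bR$ such that $\{\theta t_l\}\in[\delta,\eta/2]$ for all $l$. Choose $H$ so large that
\begin{equation}\label{EqH}
\Big(1-\frac{\sin^2\pi\delta}{k}\Big)^H<(2H+1)^{-k},
\end{equation}
and expand
\[
\Psi(z)=\Big(\frac1k\sum_{l=1}^k\cos^2\pi z_l\Big)^H=\sum_{\max|h_l|\leq H}c_h\exp(2\pi i\,h\cdot z).
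\]
The coefficients $c_h$ are nonnegative and add up to $1$. Since $\Psi\geq0$, we also have $c_h\leq c_0$, whence $c_0\geq(2H+1)^{-k}$. By the assumption on $e$,
\[
\frac1e\sum_{\lambda=0}^{e-1}\Psi\Big(\frac{\lambda t}{e}-\theta t\Big)
=\sum_{e\,\mid\,h\cdot t}c_h\exp(-2\pi i\,\theta\,h\cdot t)
=\sum_{h\cdot t=0}c_h\ \geq\ (2H+1)^{-k}.
\]
If $\|z_l\|\geq\delta$ for some $l$, then $\Psi(z)$ is at most the left-hand side of \eqref{EqH}. Hence some $\lambda$ satisfies $\|\lambda t_l/e-\theta t_l\|<\delta$ for all $l$. This $\lambda$ has the required property.
\end{proof}

We now construct triangular vectors. The inductive step, which rescales the old generators and adjoins a new one, is the gluing operation for numerical semigroups \cite{De}.

\begin{Proposition}\label{PropDigits}
Fix integers $m,k\geq1$ and real numbers $0<\eta<1/2$ and $0<\kappa<1$. The following holds for every sufficiently large real number $M$. Let $t_1,\ldots,t_k\leq2M^m$ be positive integers, and if $m\geq2$ assume that $t_l\geq\kappa M^m$ for all $l$. Then there is a triangular vector $u\in\bZ_{>0}^m$, with multipliers $e_1,\ldots,e_{m-1}\in[M,(1+\eta)M]$, such that
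\begin{enumerate}[$(a)$]
\item $u_m=e_1\cdots e_{m-1}$;
\item each $t_l$ equals $C_l\cdot u$ for some $C_l\in\bN^m$ whose first $m-1$ entries add up to at most $\eta M$.
\end{enumerate}
In particular,
\begin{equation}\label{EqLength}
|C_l|\leq\eta M+t_l/M^{m-1}.
\end{equation}
\end{Proposition}

\begin{proof}
Inequality \eqref{EqLength} follows from (a) and (b), since $u_m\geq M^{m-1}$. We prove the rest by induction on $m$, for all $k,\eta,\kappa$ at once. For $m=1$, take $u_1=1$.

Let $m\geq2$. Put $\eta'=\min\{\eta,\kappa\}/8$, and let $H$ be given by Lemma~\ref{LemKronecker} for $k$ and $\eta'$. For large $M$, each nonzero integer $h\cdot t$ with $\max|h_l|\leq H$ has absolute value less than $M^{m+1}$. It therefore has at most $m$ prime factors that are at least $M$. This accounts for at most $m(2H+1)^k$ primes. By the prime number theorem, there is a prime $e\in[M,(1+\eta)M]$ dividing none of these integers.

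Lemma~\ref{LemKronecker} gives $\lambda\in\bZ$ such that the least nonnegative residues $\alpha_l$ of $\lambda t_l$ modulo $e$ satisfy
\[
0<\alpha_l<\eta'e\leq\min\{\eta,\kappa\}\,M/4 .
\]
In particular, $\lambda$ is invertible modulo $e$. Choose an integer $j$ with $j\lambda\equiv1\pmod e$ and
\[
1\leq j<e\quad\text{if }m=2,\qquad\qquad M^{m-1}/4\leq j\leq M^{m-1}/2\quad\text{if }m\geq3 .
\]
The second choice is possible because $M^{m-1}/4\geq e$ for large $M$. In both cases $j\leq2M^{m-1}$, so $\alpha_lj\leq\kappa M^m/2\leq t_l/2$. Since $\alpha_lj\equiv t_l\pmod e$, the numbers
\[
t_l'=\frac{t_l-\alpha_lj}{e}
\]
are integers, and they lie in $[\kappa M^{m-1}/4,\ 2M^{m-1}]$.

Apply the induction hypothesis, with parameters $m-1$, $k+1$, $\eta/2$, $\kappa/4$, to the integers $t_1',\ldots,t_k',j$. We obtain a triangular vector $u'$ and representations $t_l'=C_l'\cdot u'$ and $j=B'\cdot u'$. Define
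\[
u=(j,\ e\,u'),\qquad C_l=(\alpha_l,\ C_l').
\]
Then $t_l=C_l\cdot u$, and the first $m-1$ entries of $C_l$ add up to at most $\eta M/4+\eta M/2$. This gives (b).

Take $e_1=e$, and let $e_2,\ldots,e_{m-1}$ be the multipliers of $u'$. Then (a) holds, and the relations \eqref{EqTriangular} for $i\geq2$ are inherited from $u'$. For $i=1$ we have $e_1u_1=(0,B')\cdot u$, and it remains to check that $|B'|<e$. If $m=2$, then $|B'|=j<e$. If $m\geq3$, then \eqref{EqLength} gives $|B'|\leq\eta M/2+M/2<e$.
\end{proof}

We can now prove the main result of the paper.

\begin{Theorem}\label{ThmRealization}
Let $n\geq2$ and $0<\varepsilon<1$. There is $N_0$ such that $N+b/a\in L_n$ for all integers $N\geq N_0$ and $0\leq b<a\leq(1-\varepsilon)N^{n-1}$.
\end{Theorem}

\begin{proof}
The ideal $(z_1^N,z_2,\ldots,z_n)$ has exponent $N$, so we may assume that $b>0$. By Example~\ref{ExPlane} and Lemma~\ref{LemBasic}(b), we may also assume that $a\geq N$. Put $m=n-1$ and $M=a^{1/m}$. Then
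\[
N^{1/m}\leq M\leq(1-\varepsilon)^{1/m}N ,
\]
so $M$ is large when $N$ is. Fix $0<\eta<1/2$ such that
\[
(1+2\eta)(1-\varepsilon)^{1/m}<1\qquad\text{and}\qquad(1+\eta)^{1-m}-\eta\geq1/2 .
\]
For large $N$ we then have
\begin{equation}\label{EqRoom}
(1+2\eta)M+3\leq N .
\end{equation}

Let $t_1=a$. Let $t_2=b$ if $b\geq\eta a$, and $t_2=b+a$ otherwise. Both numbers lie in $[\eta M^m,(1+\eta)M^m]$. Proposition~\ref{PropDigits}, with $\kappa=\eta$, gives a triangular vector $u$ and representations $t_1=A\cdot u$ and $t_2=C\cdot u$.

We verify the hypotheses of Proposition~\ref{PropMonomial} with $q=a$. By \eqref{EqLength} and \eqref{EqRoom}, both $|A|$ and $|C|$ are at most $(1+2\eta)M\leq N-1$. Since $u_i\leq u_m\leq(1+\eta)^{m-1}M^{m-1}$ for all $i$, we have
\[
A_m\geq\frac{a}{u_m}-\eta M\geq\big((1+\eta)^{1-m}-\eta\big)M\geq\frac M2 .
\]
Therefore $e_i(1+1/A_m)\leq(1+\eta)M+3\leq N$. Finally, $Nu_m\geq M\cdot M^{m-1}=a>b$.
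\end{proof}

\begin{Corollary}\label{CorCount}
For every $n\geq2$,
\[
\lim_{N\to\infty}\frac{\#\big(L_n\cap[N,N+1)\big)}{N^{2n-2}}=\frac{3}{\pi^2}.
\]
\end{Corollary}

\begin{proof}
The number of reduced fractions in $[0,1)$ with denominator at most $T$ is asymptotic to $3T^2/\pi^2$. Apply Theorem~\ref{ThmBound} for the upper limit. For the lower limit, apply Theorem~\ref{ThmRealization} and let $\varepsilon$ tend to zero.
\end{proof}

\section{Gradient exponents}\label{SectionGradient}

In this section we realize exponents by Jacobian ideals. Binomial equations can no longer be prescribed freely. Instead, we choose $n$ monomials of equal weight so that all partial derivatives but one of their linear combination vanish along a monomial curve. We then add pure powers of higher weight to make the critical point isolated. The use of general coefficients is Kouchnirenko's non-degeneracy argument \cite{Ko}.

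\begin{Proposition}\label{PropGradient}
Let $m,N,q,b$ be positive integers with $b<q$. Give $x$ weight $q$ and $y_j$ integer weight $w_j$, where $w_1=q+b$ and $w_j\geq w_1$ for $2\leq j\leq m$. Assume that the monomials
\[
P_0=x^Ny_1,\qquad P_1=x^{k_1}y_1^{e_1}y_2^{\beta_2}\cdots y_m^{\beta_m},\qquad P_j=x^{k_j}y_j^{e_j}\quad(2\leq j\leq m)
\]
all have weight $d=(N+1)q+b$, where $e_1\geq2$, and $e_j,\beta_j\geq1$ for $j\geq2$. Let $f$ be a general linear combination of $P_0,\ldots,P_m,y_1^{N+1},\ldots,y_m^{N+1}$. Then $J(f)$ is $\m$-primary and $\cL(J(f))=N+b/q$.
\end{Proposition}

\begin{proof}
The pure powers $y_j^{N+1}$ have weight greater than $d$. Let $f_0=\sum_i a_iP_i$ be the part of $f$ of weight $d$, and notice that $d/q-1=N+b/q$.

We begin with the lower bound. The exponent vectors of $P_0,\ldots,P_m$ in the variables $y_1,\ldots,y_m$ span $\bR^m$. Up to scaling, their only linear relation is
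\[
\mu=\big(-e_1,\ 1,\ -\beta_2/e_2,\ \ldots,\ -\beta_m/e_m\big).
\]
All entries of $\mu$ are nonzero, and their sum is negative. Since the $P_i$ have the same weight, $\mu$ is not a relation among the full exponent vectors. These vectors are therefore linearly independent, and $(P_0,\ldots,P_m)$ maps the torus $(\bC^*)^{m+1}$ onto itself.

Choose a point $\zeta=(\zeta_0,\ldots,\zeta_m)$ of the torus with $a_iP_i(\zeta)=\mu_i$ for all $i$. Then $\partial f_0/\partial y_j$ vanishes at $\zeta$ for every $j$. By homogeneity it vanishes along the arc $(\zeta_0t^q,\zeta_1t^{w_1},\ldots,\zeta_mt^{w_m})$. Along this arc, $\partial f/\partial y_j$ has order $Nw_j\geq Nq+b$, and $\partial f/\partial x$ has order at least $d-q=Nq+b$. Thus $\nu_\gamma(J(f))\geq N+b/q$ for this arc.

For the upper bound, let $\gamma$ be any arc and write $\nu=\nu_\gamma$. Let $D$ be the least value of a monomial of $f$. We claim that
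\begin{equation}\label{EqNondeg}
\nu(J(f))\leq D-1 .
\end{equation}
We may assume that $D$ is finite. Let $f_\gamma$ be the sum of the terms of $f$ of value $D$. It is one of finitely many partial sums of $f$, and by Bertini's theorem each of these defines a smooth or empty hypersurface in the torus. Since $f_\gamma$ is weighted homogeneous of nonzero weight, Euler's formula shows that the polynomials $z\,\partial f_\gamma/\partial z$, as $z$ runs over the variables, have no common zero in the torus. Evaluate them at the vector of leading coefficients of $\gamma$, using $1$ for each coordinate that vanishes identically on $\gamma$; such variables do not appear in $f_\gamma$. We find a variable $z$ with $\nu(z\,\partial f/\partial z)=D$. As $\nu(z)\geq1$, this proves \eqref{EqNondeg}.

There are now three cases. If $\nu(x)>1$, then $\nu(y_j)=1$ for some $j$, and so $D\leq N+1<d/q$. If $\nu(x)=1$ and $\nu(y_j)\leq w_j/q$ for some $j$, then $D\leq d/q$, as one sees from $P_0$ when $j=1$ and from $P_j$ when $j\geq2$. In both cases, \eqref{EqNondeg} gives $\nu(J(f))\leq N+b/q$.

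In the remaining case, $\nu(x)=1$ and $\nu(y_j)>w_j/q$ for all $j$. The monomials of $\partial f/\partial y_1$ are $x^N$, $P_1/y_1$, and $y_1^N$. The first has value $N$. The other two have weight at least $Nq$ and are divisible by $y_1$, so their values exceed $N$. Hence $\nu(\partial f/\partial y_1)=N$. The proposition follows from \eqref{EqArcs}.
\end{proof}

\begin{Example}\label{ExRegular}
Let $m=1$, and suppose that $q+b\leq N$. The monomial $P_1=x^{N-q-b}y_1^{q+1}$ has weight $d$, so $N+b/q\in G_2$. This recovers the family of plane gradient exponents mentioned in the introduction; see \cite{GP,GKP}.
\end{Example}

\begin{Theorem}\label{ThmGradient}
For every $n\geq2$, there is $c_n>0$ such that $N+b/a\in G_n$ for all integers $N\geq 1$ and $0\leq b<a\leq c_nN^{n-1}$.
\end{Theorem}

\begin{proof}
For $b=0$, take $f=z_1^{N+1}+z_2^2+\cdots+z_n^2$. For $n=2$, Example~\ref{ExRegular} allows $c_2=1/2$. So let $b>0$ and $m=n-1\geq2$, and put $q=a$ and $M=q^{1/m}$. We show that there is $q_0=q_0(n)$ such that $N+b/q\in G_n$ whenever
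\begin{equation}\label{EqGradRange}
q\geq q_0\qquad\text{and}\qquad N\geq(2^{m+1}+3m)\,M .
\end{equation}
This suffices. Indeed, if $c_n$ is small enough, then $1\leq q\leq c_nN^m$ implies both the second inequality in \eqref{EqGradRange} and $N\geq2q_0$. The case $q<q_0$ is then covered by Example~\ref{ExRegular} and Lemma~\ref{LemBasic}(b).

When $M>4$, at most $2m$ primes in $[M/2,M]$ divide $q$. So for large $q$ we can choose distinct primes $e_2,\ldots,e_m\in[M/2,M]$ not dividing $q$. Let $E$ be their product, so that $M\leq q/E\leq2^{m-1}M$. For $2\leq j\leq m$, choose integers $\beta_j$ and $w_j$ with
\[
1\leq\beta_j<e_j,\quad\beta_j\frac{E}{e_j}\equiv q\pmod{e_j},\qquad\qquad
2q<w_j\leq3q,\quad e_jw_j\equiv b\pmod q .
\]
By the Chinese remainder theorem, the equation
\[
(e_1-1)E+\sum_{j=2}^m\beta_j\frac{E}{e_j}=q
\]
defines an integer $e_1$. For large $q$ it satisfies $2\leq e_1\leq2^mM$.

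Set $w_1=q+b$, and let $W=e_1w_1+\sum_{j\geq2}\beta_jw_j$ be the weight of $y_1^{e_1}y_2^{\beta_2}\cdots y_m^{\beta_m}$. Modulo $q$ we have
\[
EW\equiv b\Big(e_1E+\sum_{j=2}^m\beta_j\frac{E}{e_j}\Big)=b(E+q)\equiv Eb .
\]
Since $E$ is invertible modulo $q$, it follows that $W\equiv b$. Thus $W$ and the numbers $e_jw_j$, for $j\geq2$, are congruent to $d=(N+1)q+b$ modulo $q$. Each of them is at most $(2^{m+1}+3m)Mq$, which is less than $d$ by \eqref{EqGradRange}. After multiplying by suitable powers of $x$, we obtain monomials $P_1,\ldots,P_m$ of weight $d$, and Proposition~\ref{PropGradient} applies.
\end{proof}

Combining this with Theorem~\ref{ThmBound} and counting fractions as in Corollary~\ref{CorCount}, we obtain the order of growth of $G_n$.

\begin{Corollary}
For every $n\geq2$, as $N\to\infty$,
\[
\Big(\frac{3c_n^2}{\pi^2}+o(1)\Big)N^{2n-2}\ \leq\ \#\big(G_n\cap[N,N+1)\big)\ \leq\ \Big(\frac{3}{\pi^2}+o(1)\Big)N^{2n-2}.
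\]
\end{Corollary}

\end{document}
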